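\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Kh}{\widehat K}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\alg}{\mathrm{alg}}

\title{The Motivic Class of the Stack of Projective Bundles}
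\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{s:intro}

Varieties and stacks are defined over $\C$, and curves are smooth, connected and projective. Let $\LL$ be the class of the affine line, and let $\Kh$ be the completion of $K_0(\mathrm{Var})[\LL^{-1}]$ with respect to dimension. We write $F_m\subset\Kh$ for the closure of the subgroup generated by the elements $[Y]\LL^{-k}$ with $\dim Y-k\le m$. Classes of stacks in $\Kh$ are defined as in \cite[\S2]{BD}. A stack of dimension at most $m$ has its class in $F_m$.

Let $X$ be a curve of genus $g$, and let $\Bun$ be the stack of $PGL_n$-bundles on $X$. It is smooth of dimension $\Delta=(n^2-1)(g-1)$, with one component $\Bun^d$ for each degree $d=1,\dots,n$. Put $Z(X,u)=\sum_k[\operatorname{Sym}^kX]u^k$. The motivic Tamagawa formula of Behrend and Dhillon for the group $PGL_n$ reads
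\begin{equation}\label{eq:BD}
[\Bun]=n\,\LL^{\Delta}\prod_{i=2}^nZ(X,\LL^{-i}).
\end{equation}
We decide whether this is an identity in $\Kh$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $X$ be a very general curve of genus $g\ge3$. Then \eqref{eq:BD} is false in $\Kh$. More precisely, neither $[\Bun]$ nor any of the classes $[\Bun^d]$ lies in $\cR_X+F_{\Delta-2}$.
\end{thm}

The ring $\cR_X$ is defined as follows. Say that a smooth projective variety $Y$ is \emph{of type $X$} if every simple Hodge structure occurring in $H^*(Y,\Q)$ occurs, up to Tate twist, in a tensor power of $H^1(X,\Q)$. Then $\cR_X$ is the closure of the subgroup generated by the elements $[Y]\LL^{-k}$ with $Y$ of type $X$. It contains the right side of \eqref{eq:BD}. So the formula cannot be repaired by any other expression in $\LL$, the Jacobian $J$ and the symmetric powers of $X$.

There is also a consequence for varieties. The group $\Gamma=J[n]$ acts by tensor product on the moduli space $M$ of stable bundles of rank $n$ with a fixed determinant of degree $d$. If $(n,d)=1$, then $M$ and $M/\Gamma$ have the same rational cohomology, by Harder and Narasimhan \cite{HN}.

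\begin{cor}
If $(n,d)=1$ and $X$ is as in the theorem, then $[M/\Gamma]\ne[M]$ in $\Kh$, and hence in $K_0(\mathrm{Var})$.
\end{cor}

\begin{proof}
The stable locus of $\Bun^d$ is the quotient stack of $M$ by $\Gamma$, and its complement has codimension at least $3$ (see \S\ref{ss:hecke}). The fixed locus in $M$ of an element of order $m>1$ has dimension $(n^2/m-1)(g-1)\le\Delta-4$, by \cite{NR1}. So $[M/\Gamma]\equiv[\Bun^d]$ modulo $F_{\Delta-2}$. But $M$ is of type $X$, because its rational cohomology is generated by K\"unneth components of Chern classes on $X\times M$ \cite{AB}.
\end{proof}

Behrend and Dhillon \cite[Conjecture 3.4]{BD} propose their formula for every semisimple group $G$, in the quotient of $\Kh$ by the \emph{torsor relations} $[T]=[G][T/G]$. They prove it for $SL_n$, where these relations are automatic. They leave open whether the relations are needed for other groups (see Remarks 2.10 and 3.3 of \cite{BD}, the latter made for simply connected groups). Ekedahl \cite{E} showed that the relations fail for some $PGL_n$-torsors. On the other hand, Bergh \cite{B} proved that $[BPGL_n]=[PGL_n]^{-1}$ for $n=2,3$ without them, and this is the analogue of \eqref{eq:BD} with $X$ replaced by a point. Theorem~\ref{thm:main} shows that on a curve the formula fails in $\Kh$ for every $n$, including these two values. It does not contradict the conjecture modulo the torsor relations. We prove nothing about simply connected groups, or about $g\le2$.

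Following Ekedahl \cite{E} and Efimov \cite{Ef}, we obtain an invariant of $\Kh$ from integral Hodge structures, by way of Bittner's theorem \cite{Bi}. Scavia \cite{S} has used degree three Galois cohomology in a related way for classifying stacks of finite groups. Prym varieties of cyclic covers of $X$ enter because they describe bundles with automorphisms, as Narasimhan and Ramanan found \cite{NR1}. With rational coefficients, their contributions to a compactification and to its boundary cancel. We show that with integral coefficients the contributions of different Prym varieties are glued to each other, and that the gluing does not cancel.

\section{The Main Steps}\label{s:steps}

Fix $X$, $n$ and $d$ as in the theorem, and a line bundle $L$ of degree $d$. Fix also a prime $p$ dividing $n$, and let $q=p^r$ be the largest power of $p$ dividing $n$. Write $v_p$ for the $p$-adic valuation, and put
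$$
\nu=\frac{p^{2g}-1}{p-1},\qquad b=\binom{2g}{3}+12g+4 .
$$
Then $b<2^{2g}-1\le\nu$. For $g=3$ this says $60<63$. For $g\ge4$, use $\binom{2g}3\le2^{2g-1}$ and $12g+4<2^{2g-1}-1$.

The stack $\Bun^d$ is the quotient of the stack of vector bundles of rank $n$ and degree $d$ by the stack of line bundles of degree $0$. Let $\cN_L$ be the stack of vector bundles with determinant isomorphic to $L$, with the scalar automorphisms removed. Then
\begin{equation}\label{eq:cover}
\cN_L\longrightarrow\Bun^d
\end{equation}
is a connected \'etale cover with group $\Gamma$.

We replace $\Bun^d$ by a variety in the usual way \cite{EG}. Choose an open substack of finite type whose complement has codimension at least $3$, and which contains the images of the $\nu$ maps \eqref{eq:family} below. It is a quotient $[R/GL_N]$, with $R$ smooth and quasi-projective and the action linearized. (For vector bundles use a Quot scheme. The adjoint representation gives an affine morphism from $\Bun$ to a stack of vector bundles.) Let $W$ be the space of surjections $\C^{N+2}\to\C^N$, and put
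$$
U=(R\times W)/GL_N .
$$
This is a smooth quasi-projective variety. It is open in a vector bundle of some rank $w$ over $[R/GL_N]$, with complement of codimension $3$. So $U\to\Bun^d$ induces isomorphisms on homotopy and cohomology in degrees at most $4$, and
\begin{equation}\label{eq:approx}
[\Bun^d]\equiv[U]\LL^{-w}\pmod{F_{\Delta-3}}.
\end{equation}
Let $Y$ be a smooth projective compactification of $U$ whose boundary $D=\bigcup D_i$ has simple normal crossings. We shall study the Gysin map
$$
\iota_*\colon A=\bigoplus_iH^2(D_i,\Z)(-1)\longrightarrow B=H^4(Y,\Z).
$$

Let $\cT$ be a set of isomorphism classes of simple polarizable rational Hodge structures, closed under Tate twists, and hence under duals. Let $H$ be a finitely generated abelian group with a polarizable Hodge structure on $H\otimes\Q$. We denote by $H_\cT$ the image of $H$ in the largest quotient of $H\otimes\Q$ whose constituents lie in $\cT$. This is an additive functor of $H$.

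\begin{step}
In \S\ref{ss:monodromy} we use Prym varieties to define pairwise disjoint sets $\cS_1,\dots,\cS_\nu$ of this kind. No member of their union $\cS$ occurs in a tensor power of $H^1(X,\Q)$. In particular, no member is of Tate type. Put
$$
\mu(H)=v_p\Bigl[\,\bigoplus_{j=1}^\nu H_{\cS_j}:H_\cS\Bigr].
$$
In \S\ref{ss:phi} we construct a homomorphism $\Phi\colon\Kh\to\Z$, independent of $d$, which vanishes on $\cR_X+F_{\Delta-2}$ and satisfies
\begin{equation}\label{eq:phi}
\Phi([\Bun^d])=\mu(B)-\mu(A).
\end{equation}
\end{step}

\begin{step}
Suppose that $\cT$ contains no Tate structure. In \S\ref{ss:xi} we show that $A_\cT\to B_\cT$ is injective, and that its cokernel $\Xi_\cT$ has order dividing $n^b$.
\end{step}

\begin{step}
In Proposition~\ref{prop:lower} we show that $q$ divides $|\Xi_{\cS_j}|$ for every $j$. Grant these three steps, and compute the index of $A_\cS$ in $\bigoplus_jB_{\cS_j}$ in two ways. This gives
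$$
\Phi([\Bun^d])=\sum_{j=1}^\nu v_p|\Xi_{\cS_j}|-v_p|\Xi_\cS|\ \ge\ r(\nu-b)\ >\ 0 .
$$
The inequality holds for every $d$, so $\Phi([\Bun])>0$ as well. Theorem~\ref{thm:main} follows.
\end{step}

\subsection{The homomorphism $\Phi$.}\label{ss:phi}
The function $\mu$ is additive on direct sums and unchanged by Tate twists. For a smooth projective variety $V$, put
$$
\Phi([V]\LL^{-k})=\mu\bigl(H_{2\Delta-4+2k}(V,\Z)\bigr).
$$
By Bittner's theorem \cite{Bi}, $K_0(\mathrm{Var})$ is generated by smooth projective varieties, subject only to $[\emptyset]=0$ and the relations $[\operatorname{Bl}_ZV]-[E]=[V]-[Z]$ for blow-ups with smooth centre $Z$ and exceptional divisor $E$. The blow-up and projective bundle formulas hold for integral Hodge structures. Hence $\Phi$ is well defined on $K_0(\mathrm{Var})[\LL^{-1}]$.

If $\dim V-k\le\Delta-2$, the homology group above is zero or of Tate type, so $\mu$ vanishes on it. The class of any variety is a combination of classes of smooth projective varieties of no larger dimension. So $\Phi$ extends continuously to $\Kh$ and kills $F_{\Delta-2}$. It kills $\cR_X$ by the choice of $\cS$. Finally $[U]=[Y]-\sum_i[D_i]$, up to terms of codimension at least $2$. Poincar\'e duality and \eqref{eq:approx} now give \eqref{eq:phi}.

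\subsection{The groups $\Xi_\cT$.}\label{ss:xi}
Write $H^4_\alg$ for the subgroup of integral cohomology generated by algebraic cycles. The following is proved in \S\ref{s:cohomology}.

\begin{prop}\label{prop:upper}
\begin{enumerate}
\item[(a)] $H^3(U,\Q)$ is pure of weight $3$.
\item[(b)] $H^4(U,\Z)/H^4_\alg(U)$ is finite, of order dividing $n^b$.
\end{enumerate}
\end{prop}

Step 2 results from part (b) and the next lemma.

\begin{lem}
If $\cT$ contains no Tate structure, then $A_\cT\to B_\cT$ is injective, and its cokernel is a subquotient of $H^4(U,\Z)/H^4_\alg(U)$.
\end{lem}

\begin{proof}
By part (a), the map $H^3(Y,\Q)\to H^3(U,\Q)$ is onto. So $H^4_D(Y,\Q)$ injects into $H^4(Y,\Q)$ and is pure of weight $4$. Identify $H^4_D(Y,\Z)$ with $H_{2\dim Y-4}(D,\Z)$. The Mayer--Vietoris spectral sequence of $D$ gives an exact sequence
$$
\bigoplus_{i<i'}H^0(D_i\cap D_{i'},\Z)(-2)\longrightarrow A\longrightarrow H^4_D(Y,\Z)\longrightarrow Q\longrightarrow0 .
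$$
Here $Q$ is built from a subgroup of $H^1$ of the double intersections and a subgroup of $H^0$ of the triple intersections. So $Q$ is torsion free, and $Q\otimes\Q$ has weights $5$ and $6$. Hence $Q=0$.

It follows that the kernel of $\iota_*\otimes\Q$ is of Tate type, which gives the injectivity. It also follows that $\iota_*A$ is the kernel of $B\to H^4(U,\Z)$. Cycles on $U$ extend to $Y$, so $B/(\iota_*A+H^4_\alg(Y))$ injects into $H^4(U,\Z)/H^4_\alg(U)$. It maps onto $\Xi_\cT$, since algebraic classes vanish in $B_\cT$.
\end{proof}

\section{The cohomology of $U$}\label{s:cohomology}

This section proves Proposition~\ref{prop:upper}. Let $U_1\to U$ be the pullback of the cover \eqref{eq:cover}.

\subsection{A Hecke correspondence.}\label{ss:hecke}
We pass to degree $1$ by the Hecke correspondence of \cite{NR2}, taken at $d-1$ points as in \cite[\S3]{AS}. Choose distinct points $x_1,\dots,x_{d-1}$ of $X$, and put $L_1=L(-\sum x_k)$. Let $\mathcal H\to\cN_L$ parametrize a bundle together with a hyperplane in its fibre at each $x_k$. Taking the subsheaf defined by these hyperplanes gives a map $\mathcal H\to\cN_{L_1}$. Both maps are $(\PP^{n-1})^{d-1}$-bundles.

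The stable locus $M_1$ of $\cN_{L_1}$ is a smooth projective variety with a Poincar\'e bundle. An unstable Harder--Narasimhan stratum, with ranks $n_k$ and degrees $d_k$, has codimension
$$
\sum_{k<l}\bigl(n_kn_l(g-1)+n_ld_k-n_kd_l\bigr)\ \ge\ g\ \ge\ 3 .
$$
Let $H_1\subset\mathcal H$ be the preimage of $M_1$. It is a fibre product of projectivized vector bundles over $M_1$. Put $U'=U_1\times_{\cN_L}\mathcal H$. One passes from $H_1$ to $U'$ by taking a vector bundle and by adding or removing closed sets of codimension at least $3$. Therefore
$$
H^i(U',\Z)\cong H^i(H_1,\Z)\qquad(i\le4),
$$
compatibly with Hodge structures and algebraic classes.

The variety $M_1$ is rational \cite{KS}. The groups $H^2(M_1,\Q)$ and $H^4(M_1,\Q)$ are spanned by algebraic classes, by the description of generators in \cite{AB}. The same then holds for $H_1$. The integral Hodge conjecture holds in degree $4$ on smooth projective rational varieties \cite{SV}. So $H^4(U',\Z)=H^4_\alg(U')$.

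The map $f\colon U'\to U$ is smooth and projective. The generic fibre of $U'\to U_1$ is a product of Severi--Brauer varieties with a common Brauer class, of index dividing $n$. So there is an algebraic class $z$ on $U'$ with $f_*z=n^{2g+1}$, and then $f_*(z\cup f^*x)=n^{2g+1}x$ for all $x$. It follows that $H^3(U,\Q)$ injects into $H^3(H_1,\Q)$, which proves part (a). It also follows that
\begin{equation}\label{eq:exponent}
n^{2g+1}H^4(U,\Z)\subset H^4_\alg(U).
\end{equation}

\subsection{The estimate of the order.}
The stack $\Bun^d$ has the homotopy type of a component of the space of maps from $X$ to $BPGL_n$ (see \cite[\S2]{AB} and \cite{T}). Its Betti numbers are $b_2=1$, $b_3=2g$ and $b_4\le3$. This mapping space is nilpotent, so $\Gamma$ acts trivially on $H^i(U_1,\Q)$ for $i\le4$, and $U_1$ has the same Betti numbers in this range.

The group $\pi_i(U)$ is built, for $i\le3$, from subquotients of the groups $H^k(X,\pi_{i+k}BPGL_n)$. The homotopy groups $\pi_1,\dots,\pi_4$ of $BPGL_n$ are $0$, $\Z/n$, $0$, $\Z$, and $\pi_5$ is cyclic. We draw three conclusions.
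\begin{itemize}
\item $\pi_1(U)=\Gamma$, so $U_1$ is simply connected.
\item $\pi_2(U_1)$ has an infinite cyclic subgroup of index dividing $n$. So $H^2(U_1,\Z)=\Z$, and the torsion subgroup $T$ of $H^3(U_1,\Z)$ has order dividing $n$.
\item $\pi_3(U_1)$ is generated by $2g+1$ elements. Its quotient $H_3(U_1,\Z)$ has rank $2g$, and therefore cyclic torsion. So $H^4(U_1,\Z)$ is generated by four elements.
\end{itemize}

The Hochschild--Serre spectral sequence of $U_1\to U$ filters $H^4(U,\Z)$, and hence $H^4(U,\Z)/H^4_\alg(U)$. There are four graded pieces to bound.
\begin{enumerate}
\item By the K\"unneth formula, the quotient of $H^4(\Gamma,\Z)$ by the products of classes of degree $2$ has order $n^{\binom{2g}3}$. Those products are algebraic on $U$.
\item $H^2(\Gamma,H^2(U_1,\Z))=H^2(\Gamma,\Z)$ has order $n^{2g}$.
\item $\Gamma$ acts trivially on $H^3(U_1,\Z)/T$. So $H^1(\Gamma,H^3(U_1,\Z))$ is a quotient of $H^1(\Gamma,T)$, and its order divides $n^{2g}$.
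\item The last piece is a subquotient of $H^4(U_1,\Z)$. By \eqref{eq:exponent}, its order divides $n^{4(2g+1)}$.
\end{enumerate}
The exponents add up to $b$. This proves part (b).

\section{Residues}\label{s:residues}

Let $a_1,a_2,a_3\colon\Gamma\to\Z/n$ be homomorphisms. Through the cover \eqref{eq:cover} they define a class
$$
\omega=\tfrac1n\,a_1\cup a_2\cup a_3\in H^3(U,\Q/\Z).
$$
Let $\partial\omega$ be its image in $H^4_D(Y,\Q/\Z)$.

\begin{prop}\label{prop:residue}
There is $y=(y_i)\in A\otimes\Q$ whose image in $H^4_D(Y,\Q/\Z)$ is $\partial\omega$. In particular $\iota_*y$ lies in the image of $B$ in $B\otimes\Q$.
\end{prop}

We first record how residues of $\omega$ are computed. For a finite abelian group, we identify $H^2(-,\Q/\Z)$ with the group of alternating $\Q/\Z$-valued forms. For $\eta\in\Gamma$, let $\theta_\eta$ be the form
$$
\theta_\eta(\xi,\xi')=\tfrac1n\,(a_1\wedge a_2\wedge a_3)(\eta,\xi,\xi').
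$$
Let $\kappa\supset\C$ be a field. A $\Gamma$-torsor over $\kappa((s))$ is a homomorphism $\Gal_\kappa\times\widehat\Z\to\Gamma$, that is, a pair $(t,\eta)$ with $t\colon\Gal_\kappa\to\Gamma$ and $\eta\in\Gamma$. Expanding the cup product, we find that the residue of $\omega$ on this torsor is
\begin{equation}\label{eq:residue}
\pm\,t^*\theta_\eta\in H^2(\kappa,\Q/\Z).
\end{equation}
Signs will play no role.

\begin{lem}\label{lem:lift}
Let $C$ be a cyclic group of order $k$, and let $G$ be an extension of $C$ by a lattice $\Lambda$ with $\Lambda^C=0$. For any homomorphisms $\alpha,\beta\colon G\to\Z/k$, the class $\frac1k\alpha\cup\beta\in H^2(G,\Q/\Z)$ lifts to $H^2(G,\Q)$.
\end{lem}

\begin{proof}
Lift $\alpha|_\Lambda$ and $\beta|_\Lambda$ to $\tilde\alpha,\tilde\beta\colon\Lambda\to\Z$. For $\sigma\in C$, write $\tilde\alpha\sigma=\tilde\alpha+ku_\sigma$ and $\tilde\beta\sigma=\tilde\beta+kv_\sigma$, with $u_\sigma,v_\sigma\in\Hom(\Lambda,\Z)$. Since $\sum_\sigma\sigma$ kills $\Lambda$, we have $\sum u_\sigma=-\tilde\alpha$ and $\sum v_\sigma=-\tilde\beta$. Hence
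$$
-\frac1{k^2}\sum_\sigma\tilde\alpha\sigma\wedge\tilde\beta\sigma
=\frac1k\,\tilde\alpha\wedge\tilde\beta-\sum_\sigma u_\sigma\wedge v_\sigma .
$$
The left side lies in $H^2(\Lambda,\Q)^C=H^2(G,\Q)$, and modulo $\Z$ it agrees with $\frac1k\alpha\cup\beta$ on $H_2(\Lambda,\Z)$. Now $H_1(C,\Lambda)$ is a quotient of $\Lambda^C=0$, and $H_2(C,\Z)=0$. So $H_2(\Lambda,\Z)\to H_2(G,\Z)$ is onto, and the two classes agree in $H^2(G,\Q/\Z)=\Hom(H_2(G,\Z),\Q/\Z)$.
\end{proof}

\begin{lem}\label{lem:generic}
For each $i$, the residue of $\omega$ in $H^2(\C(D_i),\Q/\Z)$ is the image of a class in $H^2(D_i,\Q)$.
\end{lem}

\begin{proof}
Put $\kappa=\C(D_i)$, and identify the completion of $\C(Y)$ along $D_i$ with $\kappa((s))$. We have a $PGL_n$-bundle on $X_{\kappa((s))}$, which we view as an Azumaya algebra.

\emph{Extension over a root of $s$.} This step is standard. Let $\cO$ be the local ring of $X_{\kappa[[s]]}$ at the generic point of the closed fibre. Choose a maximal $\cO$-order $\cA$, with radical $\mathfrak r$, and define $e$ by $\mathfrak r^e=s\cA$ (see \cite{R}). The residue characteristic is zero. So the centre of $\cA/\mathfrak r$ is cyclic of degree $e$ over $\kappa(X)$, and conjugation by a generator of $\mathfrak r$ generates its Galois group. The $\cO[s^{1/e}]$-order $\bigoplus_{l=0}^{e-1}\mathfrak r^{-l}s^{l/e}$ therefore reduces to a central simple crossed product, and is Azumaya. Together with the given algebra on the generic fibre, it defines a reflexive sheaf of algebras on the regular surface $X_{\kappa[[s^{1/e}]]}$. This sheaf is locally free and Azumaya in codimension one, hence Azumaya. It is $\mu_e$-equivariant.

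On the closed fibre we get a $PGL_n$-bundle over $X_\kappa$, with an automorphism $\phi$ such that $\phi^e=1$. Let $(t,\eta)$ be the pair describing our $\Gamma$-torsor over $\kappa((s))$. Then $t$ is the $\Gamma$-torsor of the closed fibre, and $\eta$ is the image of $\phi$ in $\Gamma$.

\emph{A line bundle on a cyclic cover.} Over $\bar\kappa$, the closed fibre is $\PP(E)$ with $\det E\cong L$, and $\phi$ lifts to an isomorphism $\phi\colon E\to E\otimes\eta$. Let $m$ be the order of $\eta$, and fix an isomorphism $\eta^m\cong\cO_X$ over $\C$. Then $m$ divides $e$, and we scale the lift so that $\phi^e=1$. For $\gamma\in\Gal_\kappa$, the descent datum gives an isomorphism ${}^\gamma E\cong E\otimes t(\gamma)$. It carries ${}^\gamma\phi$ to $\epsilon(\gamma)\phi$, for a character $\epsilon\colon\Gal_\kappa\to\mu_e$.

Let $\mu_k$ be the group generated by $\mu_m$ and the image of $\epsilon$. The automorphism $\phi^k$ of $E$ has finite order, and its eigenbundles are preserved by $\phi$ and by the descent datum. Multiplying $\phi$ by a root of unity on each eigenbundle, we arrange that $\phi^k=1$, with the same $\epsilon$.

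Let $\pi\colon\widetilde X\to X$ be the $\mu_k$-cover defined by $\eta^k\cong\cO_X$. It may be disconnected. The map $\phi$ makes $E$ into $\pi_*F$ for a bundle $F$ on $\widetilde X_{\bar\kappa}$, and
$$
{}^\gamma F\cong\epsilon(\gamma)^*F\otimes\pi^*t(\gamma).
$$
The components of $\widetilde X$ form a torsor under $\mu_k/\mu_m$, so the image of $\epsilon$ permutes them transitively. Hence $F$ has the same rank $n/k$ and the same degree on each component. Moreover $\Nm(\det F)\cong L\otimes(\det\pi_*\cO_{\widetilde X})^{-n/k}$.

Let $\Pi\subset\Pic(\widetilde X)$ be the variety, defined over $\C$, of line bundles with this multidegree and this norm. The group $\Gamma'=J[k]/\langle\eta\rangle$ acts freely on $\Pi$ through $\pi^*$, and commutes with $\mu_k$. The quotient $P=\Pi/\Gamma'$ is a torsor under the abelian variety $\Pic^0(\widetilde X)/\pi^*J$. The line bundle $\det F$ defines a $\kappa$-point of the stack
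$$
\mathcal Q=[\Pi/(\Gamma'\times\mu_k)]=[P/\mu_k].
$$
The $\Gamma'$-torsor of this point is $\rho\circ t$, where $\rho\colon\Gamma\to\Gamma'$ is multiplication by $n/k$.

\emph{Lifting the residue.} Write $\eta=(n/k)\eta_1$ with $\eta_1\in\Gamma$. The kernel of $\rho$ is $k\Gamma+\langle\eta_1\rangle$, and it lies in the radical of $\theta_\eta$. So $\theta_\eta$ comes from an alternating form on $\Gamma'$. Since $\Gamma'\cong(\Z/k)^{2g-1}\times\Z/(k/m)$, that form is a sum of forms $\frac1k\alpha\wedge\beta$ with $\alpha,\beta\colon\Gamma'\to\Z/k$.

The stack $\mathcal Q$ is aspherical. Its fundamental group is an extension of $\mu_k$ by $H_1(P,\Z)$, and this lattice has no invariants because $\widetilde X/\mu_k=X$. By Lemma~\ref{lem:lift} and \eqref{eq:residue}, the residue is the pullback of a class in
$$
H^2(\mathcal Q,\Q)=H^2(P/\mu_k,\Q).
$$
Resolve the rational map from $D_i$ to the projective variety $P/\mu_k$, pull the class back, and push it down to $D_i$.
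\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residue}]
Choose $y_i\in H^2(D_i,\Q)$ as in Lemma~\ref{lem:generic}. The difference between $\partial\omega$ and the image of $(y_i)$ vanishes on a dense open subset of $D$. So it comes from $H^4_Z(Y,\Q/\Z)$, for a closed set $Z\subset D$ of codimension at least $2$ in $Y$. That group is spanned over $\Q/\Z$ by the classes of components of $Z$, and each of these is a divisor on some $D_i$. Adding rational divisor classes to the $y_i$ therefore removes the difference. The last assertion holds because $\partial\omega$ maps to zero in $H^4(Y,\Q/\Z)$.
\end{proof}

\section{Prym varieties}\label{s:prym}

Choose surjections $\chi_1,\dots,\chi_\nu\colon H_1(X,\Z)\to\Z/q$ whose reductions modulo $p$ span the $\nu$ lines of $H^1(X,\Z/p)$. Let $\pi_j\colon X_j\to X$ be the corresponding cyclic covers, and put
$$
P_j=J(X_j)/\pi_j^*J,\qquad V_j=H_1(P_j,\Q).
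$$
Thus $V_j$ is the quotient of $H_1(X_j,\Q)$ by its invariant part.

\subsection{The sets $\cS_j$.}\label{ss:monodromy}
Looijenga \cite{L} has studied the monodromy of these covers in general. We need only Dehn twists. For a simple closed curve $c$ on $X$, define an operator $N_c$ on $H_1(X,\Q)$ and on each $H_1(X_j,\Q)$ by
$$
N_c(x)=\sum_{\tilde c}\frac{\langle x,\tilde c\rangle}{\deg(\tilde c/c)}\,\tilde c ,
$$
where $\tilde c$ runs over the components of the preimage of $c$. The $q$-th power of the Dehn twist in $c$ lifts to the covers and acts as $\exp(qN_c)$.

At a very general point of a polarized variation of integral Hodge structure, the Mumford--Tate group contains a subgroup of finite index in the monodromy group \cite[Proposition 7.5]{D}. We apply this to $H_1(X)\oplus\bigoplus_jH_1(X_j)$. This is the only use of the hypothesis that $X$ is very general. It shows that every $N_c$ lies in the Lie algebra of the Mumford--Tate group. So $N_c$ acts on all Hodge structures in the tensor category generated by these, and it commutes with Hodge morphisms and Tate twists. We use two properties.
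\begin{enumerate}
\item[(i)] If $\chi_j(c)$ is a unit, then $N_c=0$ on $V_j$. Indeed, the preimage of $c$ is then a single invariant curve.
\item[(ii)] Suppose that $c$ and $c'$ meet transversally in one point. Then $\exp N_c$ and $\exp N_{c'}$ satisfy the braid relation on $H_1(X,\Q)$. They do so on $V_j$ too if $\chi_j(c)=\chi_j(c')=0$. On a Hodge substructure of a tensor power of the space in question, $N_c$ therefore vanishes if and only if $N_{c'}$ does.
\end{enumerate}

Fix $j$. Choose a chain $c_1,\dots,c_{2g}$ of simple closed curves, so that consecutive curves meet once and the others are disjoint. Their classes form a basis of $H_1(X,\Z)$. The mapping class group is transitive on surjections to $\Z/q$, so we may assume that
$$
\chi_j(c_1)=\dots=\chi_j(c_{2g-1})=0,\qquad\chi_j(c_{2g})=1 .
$$
Let $\cS_j$ consist of the Tate twists of those simple constituents of $\bigwedge^2V_j$ on which $N_{c_1}\ne0$.

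\begin{lem}
The sets $\cS_j$ are pairwise disjoint, and none of their members occurs in a tensor power of $H^1(X,\Q)$.
\end{lem}

\begin{proof}
Let $S\in\cS_j$. By (ii), $N_{c_l}\ne0$ on $S$ for all $l<2g$. If $j'\ne j$, then $\chi_{j'}$ is not proportional to $\chi_j$ modulo $p$, so $\chi_{j'}(c_l)$ is a unit for some $l<2g$. By (i), $S\notin\cS_{j'}$.

Again by (i), $N_{c_{2g}}=0$ on $S$. If $S$ occurred in a tensor power of $H^1(X,\Q)$, then (ii), applied along the whole chain, would give $N_{c_1}=0$ on $S$.
\end{proof}

This completes Step 1. Let $x_1,x_2,x_3\in H_1(P_j,\Z)$ be the classes of lifts of $c_1,c_2,c_3$, chosen so that the first two lifts meet. Put
$$
\tau=x_1\wedge x_3=\pm N_{c_1}(x_2\wedge x_3)\in H_2(P_j,\Z).
$$
Since $\tau$ is in the image of $N_{c_1}$, it lies in the sum of the constituents that belong to $\cS_j$.

\subsection{A family of bundles.}
We keep $j$ fixed and write $P=P_j$ and $\pi=\pi_j$. The kernel of $\pi^*\colon J\to J(X_j)$ is generated by a point $\eta$ of order $q$. Choose a splitting $J[q]=\langle\eta\rangle\times\Gamma'$, and let $\Pi$ be the kernel of $\Nm\colon J(X_j)\to J$. Then $\Gamma'$ acts freely on $\Pi$ with quotient $P$, and
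$$
[J(X_j)/J]=[\Pi/J[q]]=P\times B\langle\eta\rangle .
$$
Choose a bundle $F_0$ of rank $n/q$ on $X_j$ with $\det\pi_*F_0\cong L$. By the projection formula, the rule $\lambda\mapsto\PP(\pi_*(\lambda\otimes F_0))$ defines a map from this stack to $\Bun^d$. It pulls back \eqref{eq:cover} to the torsor induced by the tautological $J[q]$-torsor. The cover $s^{1/q}$ of $\mathbb G_m=\Spec\C[s^{\pm1}]$ defines a map to $B\langle\eta\rangle$, and we obtain
\begin{equation}\label{eq:family}
P\times\mathbb G_m\longrightarrow\Bun^d .
\end{equation}
By \eqref{eq:residue}, the residue of the pullback of $\omega$ along $s=0$ is the restriction of the class
$$
\theta=\pm\,t^*\theta_\eta\in H^2(P,\Q/\Z),
$$
where $t\colon H_1(P,\Z)\to\Gamma'$ is the monodromy of $\Pi\to P$.

\begin{lem}\label{lem:order}
The homomorphisms $a_1,a_2,a_3$ can be chosen so that $\theta(\tau)$ has order $q$.
\end{lem}

\begin{proof}
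Identify each Jacobian with $H_1(-,\mathbb R/\Z)$, so that $\Nm=\pi_*$. The loop in $P$ given by $x\in H_1(X_j,\Z)$ lifts to the path in $\Pi$ from $0$ to $x-\frac1q\pi^*\pi_*x$. Hence $t(x_l)=\pm c_l/q$ modulo $\eta$.

The point $\eta$ is Poincar\'e dual to a unit multiple of $\chi_j$. Since $g\ge3$, it is orthogonal to $c_1,\dots,c_4$, and these span a unimodular sublattice. So $\eta$, $c_1/q$, $c_3/q$ belong to a basis of $J[q]$, which is a direct summand of $\Gamma$. Choose $a_1,a_2,a_3$ so that their values on these three elements form $n/q$ times the identity matrix. Then $\theta(\tau)=\pm(n/q)^2/q$, and $n/q$ is prime to $q$.
\end{proof}

It remains to carry out Step 3.

\begin{prop}\label{prop:lower}
The order of $\Xi_{\cS_j}$ is divisible by $q$.
\end{prop}

\begin{proof}
Take $\omega$ as in Lemma~\ref{lem:order}, and $y$ as in Proposition~\ref{prop:residue}. The pullback of $U$ under \eqref{eq:family} is a dense open subset of a vector bundle. So \eqref{eq:family} lifts to a rational map to $U$, which we regard as a rational map $f\colon P\times\mathbb A^1\dashrightarrow Y$. It is defined at the generic point of $P\times0$. Let $e_i$ be the multiplicity of $f^*D_i$ there. Choose a smooth projective modification $\widetilde P\to P$ on which $f|_{P\times0}$ becomes a morphism. For each $i$ with $e_i>0$ it gives a map $f_i\colon\widetilde P\to D_i$.

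The Thom class of $D_i$ pulls back to $e_i$ times that of $P\times0$. So Proposition~\ref{prop:residue} shows that $\theta$ and $\sum e_if_i^*y_i$ agree modulo $\Z$ on a dense open subset of $\widetilde P$. Their difference in $H^2(\widetilde P,\Q/\Z)$ is then a combination of divisor classes. Let $\tilde\tau\in H_2(\widetilde P,\Z)$ be the Gysin pullback of $\tau$. It maps to $\tau$, and rationally it lies in a sum of constituents from $\cS_j$. In particular it is orthogonal to all divisor classes.

Define $\ell\colon A\to\Z$ by
$$
\ell\bigl((u_i)_i\bigr)=\sum_ie_i\,\langle u_i,f_{i*}\tilde\tau\rangle .
$$
By the above, $\ell$ factors through $A_{\cS_j}$, and $\ell(y)\equiv\theta(\tau)$ modulo $\Z$. By Step 2, $A_{\cS_j}$ has finite index in $B_{\cS_j}$, so $\ell$ induces a homomorphism $\Xi_{\cS_j}\to\Q/\Z$. The class $\iota_*y$ is integral, so it defines an element of $\Xi_{\cS_j}$. The image of that element is $\theta(\tau)$, which has order $q$.
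\end{proof}

\end{document}
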